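\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks]{hyperref}
\def\x{{\boldsymbol x}}
\def\y{{\boldsymbol y}}
\def\z{{\boldsymbol z}}
\def\p{{\boldsymbol p}}
\def\w{{\boldsymbol w}}
\def\LO{{\rm LO}}
\def\NLO{{\rm NLO}}
\def\Og{{\cal O}_g}

\begin{document}

\title{\bf Complete Next-to-Leading Order correction and\\
JIMWLK factorization for quark and scalar production\\
in nucleus-nucleus collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [arXiv:1211.1191], Gelis and Laidet considered the inclusive spectrum of
colored scalars or quarks in the Color Glass Condensate, and wrote part of its
Next-to-Leading Order correction as an operator acting on the Leading Order
spectrum. They left out the vacuum fluctuations of the matter field, and
conjectured that the logarithms of energy in this operator are given by the
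JIMWLK Hamiltonians of the two nuclei.

In this paper, we first complete their formula. The missing terms include a
part of the gluon emission graph, without which an isolated nucleus would
produce particles. They are restored by including the mean matter current and
treating each particle-antiparticle pair as one more oscillator.

We then establish the conjecture, and show that the new terms bring no further
logarithm. Leading log factorization therefore holds for quarks and scalars in
any color representation, to all orders in the sources of both nuclei. The
derivation follows the fast fluctuations through the forward light-cone, where
the classical field is not known analytically.
\end{abstract}

\section{Introduction}
At high energy, the gluons that take part in a heavy ion collision have
occupation numbers of order $1/\alpha_s$. The Color Glass Condensate (CGC)
describes this regime by replacing the partons above longitudinal cutoffs
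$\Lambda^\pm$ with random classical sources \cite{MV,review}. Observables at
Leading Order (LO) are computed in the classical field of these sources. At
Next-to-Leading Order (NLO) they acquire logarithms of the cutoffs, and the
framework is predictive only if these can be absorbed into one universal
distribution of sources per nucleus.

For inclusive gluonic observables, this factorization was obtained by Gelis,
Lappi and Venugopalan \cite{GLV1,GLV2} (see also \cite{Jeon}). The NLO
correction is a second order differential operator acting on the LO result,
and its logarithmic part is the sum of two JIMWLK Hamiltonians.

The situation for quarks has been less satisfactory. Their LO spectrum is
expressed in terms of solutions of the Dirac equation in the classical field
\cite{GKL,GT}. Gelis and Laidet \cite{GL} proposed an NLO operator for quarks
and adjoint scalars, meant to generate all the graphs except those with a
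matter vacuum fluctuation. They conjectured that its logarithms are again of
the JIMWLK form. The problem is restated in \cite{talk,thesis}, and we know of
no later solution. NLO calculations with quarks do exist when one projectile
is dilute (e.g. \cite{CXY,IMT}), but they use explicit propagators that are
not available for two dense nuclei.

In this paper we obtain the complete NLO formula, and we extract all its
logarithms. The first step uses fluctuations of matter bilinears, an idea known
in many-body physics as the stochastic mean-field or fermionic truncated Wigner
method \cite{Ayik,DSP}. The second rests on a subset of the field equations
that closes without the singular component of the field strength. We borrow
this device from the work of Luk and Rodnianski on impulsive and high frequency
gravitational waves \cite{LR}. With it, we show that the only surviving effect
of a fast gluon is to change the Wilson line of one nucleus. Every colored
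field crosses the nucleus with this same Wilson line, which explains why the
logarithms are universal.

Section \ref{sec:rem} recalls the LO spectrum and the conjecture. Section
\ref{sec:nlo} derives the complete NLO correction, eqs.~(\ref{eq:full}) and
(\ref{eq:final}). Section \ref{sec:sys} sets up the field equations and their
high frequency expansion. Section \ref{sec:logs} establishes the conjecture and
leads to our main result, eq.~(\ref{eq:main}). We conclude in section
\ref{sec:sum}.

\section{Reminder on quark and scalar production}
\label{sec:rem}
\subsection{Model and inclusive spectrum at LO}
We use $x^\pm=(x^0\pm x^3)/\sqrt2$ and $\partial_\pm=\partial/\partial x^\pm$.
Transverse vectors are in boldface, and their indices $i,j,l$ are contracted
with the Euclidean metric. The covariant derivative is
$D_\mu=\partial_\mu+A_\mu$, where $A_\mu=gA_\mu^a\tau^a$ and the generators
$\tau^a$ of $SU(N)$ are anti-Hermitian. Color matrices act on each field in its
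own representation. The matter is a complex scalar or a Dirac field in any
nontrivial representation,
\begin{equation}
{\cal L}=|D_\mu\theta|^2-m^2|\theta|^2\qquad\mbox{or}\qquad
{\cal L}=\overline\psi\,(i\gamma^\mu D_\mu-m)\,\psi\; .
\end{equation}
We need $m>0$ only in section \ref{sec:fast}, to exclude collinear
singularities. We write $\Psi$ for $\psi$ or for the pair $(\theta,D_+\theta)$.
In a given gauge field,
\begin{equation}
\hat\Psi=\sum_r b_r\Psi_r+\sum_s d_s^\dagger\Psi_s\; ,
\end{equation}
where the mode functions $\Psi_r$ and $\Psi_s$ start in the remote past as
plane waves of positive and negative frequency respectively. A label $q$ may be
of either kind. Sums over modes include spin, color and the measure
$d^3q/[(2\pi)^32q^0]$.

We count particles at a time $T$ by means of
\begin{equation}
N=\big<\hat B^\dagger\hat B\big>\; ,\qquad
\hat B=\int_{x^0=T}\!d^3x\;\chi^\dagger(x)\,V(x_*,x)\,\hat\Psi(x)\; .
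\label{eq:B}
\end{equation}
Here $\chi$ is a smooth wave packet supported in a bounded part of the forward
light-cone. The straight Wilson line $V$, which makes $N$ gauge invariant, ends
at a point $x_*$ of the forward light-cone at the same time. We choose $x_*^3$
outside the range of $x^3$ covered by $\chi$. The usual spectrum $dN/d^3p$ is
recovered for large $T$, when $\chi$ approaches a plane wave (see \cite{GT} for
the role of the Wilson line). Let $B_q$ be the amplitude obtained by replacing
$\hat\Psi$ with $\Psi_q$ in eq.~(\ref{eq:B}). Then
\begin{equation}
N_\LO=\sum_s|B_s|^2\; ,
\end{equation}
evaluated in the retarded classical field ${\cal A}$ of the two nuclei.

\subsection{The gluonic NLO operator}
Let $a_k$ be the physical gluon fluctuation over ${\cal A}$ that starts as
$e^{-ik\cdot x}$. We denote by $\delta_aQ$ the variation of a functional $Q[A]$
in the direction $a$, extended linearly to complex $a$. Solve the Yang-Mills
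equations with the incoming wave $c_ka_k+c_k^*a_k^*$, and define
\begin{equation}
\Og Q\equiv\frac12\sum_k
\frac{\partial^2Q}{\partial c_k\partial c_k^*}\bigg|_{c=0}
=\delta_\alpha Q+\frac12\sum_k\delta_{a_k}\delta_{a_k^*}Q\; ,
\label{eq:Og}
\end{equation}
where $\alpha=\Og A$ is the gluon tadpole. Now view $Q$ as a functional of the
gauge field and of the mode functions on a Cauchy surface $\Sigma$, and let
${\mathbb T}$ and ${\mathbb T}^\Psi$ generate their shifts. The chain rule gives
\begin{equation}
\Og=\alpha\cdot{\mathbb T}+\beta\cdot{\mathbb T}^\Psi+\frac12\sum_k
\big[a_k\cdot{\mathbb T}+\zeta_{-k}\cdot{\mathbb T}^\Psi\big]
\big[a_k^*\cdot{\mathbb T}+\zeta_{+k}\cdot{\mathbb T}^\Psi\big]\; ,
\label{eq:GL}
\end{equation}
with $\zeta_{-k}=\delta_{a_k}\Psi$, $\zeta_{+k}=\delta_{a_k^*}\Psi$ and
$\beta=\Og\Psi$. The dots include an integral over $\Sigma$. This is the
operator of \cite{GL}, whose main result is that $N_\NLO=\Og N_\LO$ up to two
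graphs with a matter vacuum fluctuation, called [{\bf f,h}] there.

\subsection{Leading logarithms}
\label{sec:rules}
Nucleus 1 lies on $x^-=0$, and we call $U_\x$ its Wilson line. Its JIMWLK
Hamiltonian can be written as
\begin{equation}
{\cal H}_1Q[U]=\frac{\alpha_s}{2\pi^2}\sum_{l,a}\int d^2\z\;\frac{d^2}{dt^2}\,
Q\Big[e^{\,tK_l(\x-\z)\,U_\z\tau^aU_\z^{-1}}\;U_\x\;
e^{-tK_l(\x-\z)\,\tau^a}\Big]_{t=0}\; ,
\label{eq:H}
\end{equation}
with $K_l(\x)=x_l/\x^2$. This is the generator of the Langevin process of
\cite{BIW}, in the form given in eq.~(18) of \cite{LM}. The conjecture of
\cite{GL} reads
\begin{equation}
\Og=\log(\Lambda^+)\,{\cal H}_1+\log(\Lambda^-)\,{\cal H}_2
+\mbox{terms without logs}\; ,
\label{eq:conj}
\end{equation}
where ${\cal H}_{1,2}$ act on the whole dependence of a gauge invariant quantity
on the nuclei, including that of the mode functions.

By symmetry it is enough to study $\log\Lambda^+$. We work in perturbation
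theory, with the following rules.
\begin{itemize}
\item[{\bf i.}] Nucleus 1 is thinner than the wavelength of all the dynamical
modes. Nucleus 2 has a fixed profile in a strip $0<x^+<\ell$. The sources are
smooth in the transverse plane. As is implicit in the use of ${\mathbb T}$, the
classical solution and its retarded responses to smooth perturbations exist up
to the time $T$, and are smooth on each side of $x^-=0$. Interactions are
switched on adiabatically in the remote past.
\item[{\bf ii.}] The logarithms are those of the rapidity integrals. As in the
method of regions \cite{BS}, their coefficient is found by expanding the
integrand at large rapidity, at fixed $T$ and fixed transverse momenta. The
transverse integrals are then regularized dimensionally, so that
\begin{equation}
\int d^{d-2}\p\;\;(\mbox{polynomial in }\p)=0\; .
\label{eq:dr}
\end{equation}
Divergences at large momentum and fixed rapidity are ultraviolet ones, and are
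not our concern here.
\end{itemize}

\section{Complete NLO correction}
\label{sec:nlo}
\subsection{List of the corrections}
Let $j=\delta S_{\rm matter}/\delta A$ be the color current. We write
$j(\Psi,\Psi')$ for the associated form, antilinear in its first argument, and
$j_{qq'}=j(\Psi_q,\Psi_{q'})$. These currents are covariantly conserved. With
$G_{_R}$ the retarded response of the gauge field over ${\cal A}$, they radiate
the fields
\begin{equation}
\gamma_{qq'}\equiv G_{_R}\,j_{qq'}\; ,\qquad
\alpha_{\rm m}\equiv G_{_R}\big<j\big>=\sum_s\gamma_{ss}\; .
\end{equation}

Write the gauge fields on the two branches of the Schwinger-Keldysh contour as
$A\pm\tilde A/2$. The contour turns at the time $T$, where $\tilde A=0$.
Integrating out the matter, with $\hat B^\dagger\hat B$ inserted, gives
$e^{i\Gamma}{\cal N}$ with
\begin{equation}
\Gamma=\int\tilde A\cdot\big<j\big>+O(\tilde A^2)\; ,\qquad
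{\cal N}=N_\LO[A]+i\int\tilde A\cdot M+O(\tilde A^2)\; .
\end{equation}
The two branches insert the current on the two sides of the observable. Since
$j$ acting on the vacuum creates at most one pair,
\begin{equation}
M(y)=\frac12\big<\{j(y),\hat B^\dagger\hat B\}\big>_{\rm conn}
={\rm Re}\sum_{r,s}j_{rs}(y)\;B_s^\dagger B_r\; .
\label{eq:M}
\end{equation}

It remains to average over the gauge field at order $g^2$. The correlators
$\big<\tilde A\big>$ and $\big<\tilde A\tilde A\big>$ vanish. The mean of
$A-{\cal A}$ is $\alpha+\alpha_{\rm m}$. The tadpole $\alpha$ and the symmetric
propagator of $A$, acting on the gauge invariant functional $N_\LO[A]$, give
eq.~(\ref{eq:Og}). Finally, the mixed propagator
$\big<A(x)\tilde A(y)\big>=-iG_{_R}(x,y)$ gives
$\int G_{_R}(x,y)\,\delta M(y)/\delta A(x)$. In this term the derivative cannot
act on $j_{rs}(y)$, because this would form a closed loop of retarded
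propagators. Therefore
\begin{equation}
N_\NLO=\Og N_\LO+\delta_{\alpha_{\rm m}}N_\LO
+{\rm Re}\sum_{r,s}\delta_{\gamma_{rs}}\big(B_s^\dagger B_r\big)\; .
\label{eq:full}
\end{equation}
This formula omits no graph, and it is the same for scalars and quarks. With
several flavors, $\alpha_{\rm m}$ is summed over all of them.

\subsection{Comparison with the gluonic operator}
The second term of eq.~(\ref{eq:full}) is the matter tadpole. The third contains
the graphs [{\bf f,h}], but it is not equal to them. To see this, take the
asymptotic spectrum, and let $\Psi_{\rm out}$ be the solution that becomes the
tagged plane wave in the future. By completeness of the modes and first order
perturbation theory,
\begin{equation}
\Psi_{\rm out}=\sum_rB_r^*\Psi_r+\sigma\sum_sB_s^*\Psi_s\; ,\qquad
\delta_aB_s=i\int a\cdot{\cal J}_s\; ,\qquad
{\cal J}_s\equiv j(\Psi_{\rm out},\Psi_s)\; ,
\end{equation}
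where $\sigma=+1$ for quarks and $-1$ for scalars. When $\delta_{\gamma_{rs}}$
acts on $B_s^*$, we take the complex conjugate and use
$\sum_rB_r^*\gamma_{sr}=G_{_R}{\cal J}_s^*-\sigma\sum_{s'}B_{s'}^*\gamma_{ss'}$.
The third term of eq.~(\ref{eq:full}) becomes
\begin{equation}
{\rm Re}\sum_sB_s^*\Big[\sum_r\delta_{\gamma_{rs}}B_r
-\sigma\sum_{s'}\delta_{\gamma_{s's}}B_{s'}\Big]
+{\rm Re}\sum_si\int{\cal J}_s\,G_{_R}\,{\cal J}_s^*\; .
\label{eq:split}
\end{equation}
The first sum is the self-energy made of a retarded gluon and a symmetrized
matter propagator, i.e. [{\bf f,h}]. Between conserved currents,
$G_{_R}(x,y)-G_{_R}(y,x)=i\sum_k[a_k(x)a_k^*(y)-a_k^*(x)a_k(y)]$, so the second
sum equals
\begin{equation}
\frac12\sum_{k,s}\Big(|\delta_{a_k^*}B_s|^2-|\delta_{a_k}B_s|^2\Big)\; .
\label{eq:comm}
\end{equation}

This term is absent from the result of \cite{GL}. Acting once on each
amplitude, $\Og$ produces the two squares of eq.~(\ref{eq:comm}) with the same
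sign, that is, half of the emission of a gluon plus half of its absorption.
The Feynman graph (called [{\bf i}] in \cite{GL}) describes emission only, and
eq.~(\ref{eq:comm}) makes up the difference.

A single nucleus provides a test. Its field is independent of $x^+$, so minus
momenta are conserved and $B_s=\delta_{a_k^*}B_s=0$. The matter tadpole and the
graphs [{\bf f,h}] contain a factor $B_s$ and vanish. However,
\begin{equation}
\Og N_\LO=\frac12\sum_{k,s}|\delta_{a_k}B_s|^2>0\; ,
\label{eq:spur}
\end{equation}
because an incoming gluon can convert into a pair on the nucleus (appendix
\ref{app}). The formula of \cite{GL} would thus let an isolated nucleus produce
particles, a defect similar to one known in the classical statistical
approximation \cite{EGW}. In eq.~(\ref{eq:full}), this yield is cancelled
exactly by eq.~(\ref{eq:comm}).

\subsection{Final form of the NLO spectrum}
The complete result can still be written as an operator on $\Sigma$. Take as
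data the gauge field and the two-point function
$C(x,y)=\big<\hat\Psi^\dagger(y)\hat\Psi(x)\big>$. Evolve them with the
mean-field equations, in which $C$ obeys the linear matter equation in each
argument and its current is added to the Yang-Mills source. Let $N_{\rm mf}$ be
the resulting spectrum. In the remote past, add the gluon waves of
eq.~(\ref{eq:Og}) and take
\begin{equation}
C=\sum_s\Psi_s\Psi_s^\dagger
+\sum_{r,s}\big(c_{rs}\Psi_r\Psi_s^\dagger+c_{rs}^*\Psi_s\Psi_r^\dagger\big)\; .
\end{equation}
The parameter $c_{rs}$ adds $c_{rs}B_s^\dagger B_r+{\rm c.c.}$ to the spectrum,
and $c_{rs}^*j_{rs}+{\rm c.c.}$ to the current. Hence, at order $g^2$,
$\frac12\sum_{r,s}\partial^2N_{\rm mf}/\partial c_{rs}\partial c_{rs}^*$ is the
third term of eq.~(\ref{eq:full}). The second term is contained in $N_{\rm mf}$
at $c=0$.

Let $I$ run over the gluon modes $k$ and the pairs $(r,s)$, and let $Z(c)$ be
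the data reached on $\Sigma$. Define $\xi_I=\partial Z/\partial c_I$ and
$\mu=\frac12\sum_I\partial^2Z/\partial c_I\partial c_I^*$ at $c=0$. With
${\mathbb T}^Z$ the generator of the shifts of $Z$, the chain rule gives
\begin{equation}
N_\LO+N_\NLO=\Big[1+\mu\cdot{\mathbb T}^Z
+\frac12\sum_I\big[\xi_I\cdot{\mathbb T}^Z\big]
\big[\xi_I^*\cdot{\mathbb T}^Z\big]\Big]\,N_{\rm mf}\;+O(g^4)\; .
\label{eq:final}
\end{equation}
The coefficients depend only on the evolution below $\Sigma$, and each pair
enters in the same way as a gluon mode.

\section{Field equations around a thin nucleus}
\label{sec:sys}
\subsection{A closed system}
Choose the gauge $A_+=0$, i.e. $A^-=0$, in which the current of nucleus 1 does
not precess \cite{Bal,BM}. Define
\begin{equation}
P_i=F_{+i}\,,\quad E=F_{+-}\,,\quad \pi=D_+\theta\,,\quad \eta_i=D_i\theta\,,
\quad\psi^{(\pm)}=\tfrac12(1\pm\gamma^0\gamma^3)\psi\; ,
\end{equation}
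and let $\rho=J_+$ be the current of nucleus 2. The Yang-Mills equations are
$D^\mu F_{\mu\nu}=J_\nu$. In their transverse components, we eliminate $F_{-i}$
with the Bianchi identity $D_+F_{-i}=D_-P_i-D_iE$. We obtain
\begin{align}
\partial_+A_i&=P_i\,,\qquad \partial_+A_-=E\,, & D_-\rho&=0\,,\nonumber\\
\partial_+E&=D_iP_i-\rho\,, & 2D_-P_i&=D_iE+D_jF_{ji}\,,\nonumber\\
\partial_+F_{ij}&=D_iP_j-D_jP_i\,, &&\nonumber\\
\partial_+\theta&=\pi\,,\qquad \partial_+\eta_i=D_i\pi+P_i\theta\,, &
2D_-\pi&=D_i\eta_i-(m^2+E)\theta\,,\nonumber\\
\sqrt2\,\partial_+\psi^{(+)}&=-\gamma^0(\gamma^iD_i+im)\psi^{(-)}\,, &
\sqrt2\,D_-\psi^{(-)}&=-\gamma^0(\gamma^iD_i+im)\psi^{(+)}\,.
\label{eq:sys}
\end{align}
In terms of $X=(A_i,A_-,E,F_{ij},\theta,\eta_i,\psi^{(+)})$ and
$Y=(P_i,\rho,\pi,\psi^{(-)})$, this reads
\begin{equation}
\partial_+X={\sf F}(X,Y)\; ,\qquad\partial_-Y={\sf G}(X,Y)\; .
\label{eq:XY}
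\end{equation}
This system determines the solution at $x^+>0$ from $X$ at $x^+=0$ and from the
incoming value of $Y$. The remaining Yang-Mills equation, $\nu=-$, is a
constraint that is needed only to find the data. We will use four properties.
\begin{itemize}
\item[{\bf i.}] Neither $F_{-i}$ nor the current of nucleus 1 appears. If a
matter current is added, $j_+$ and $j_i$ enter in the equations for $E$ and
$P_i$ respectively, and $j_-$ does not enter.
\item[{\bf ii.}] ${\sf F}$ and ${\sf G}$ contain no longitudinal derivative, and
${\sf F}$ contains no derivative of $X$. The nonlinear terms are quadratic and
free of derivatives.
\item[{\bf iii.}] The system is symmetric hyperbolic. Give the weights
$\frac12,2,2$ to $F_{ij},P_i,\pi$ in the squared norms, and the weight $1$ to
the other fields. Then the derivative terms in
$\partial_+|X|^2+\partial_-|Y|^2$ form a transverse divergence, equal for
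instance to $2\partial_i(E\cdot P_i+F_{ij}\cdot P_j)$ in the gauge sector.
\item[{\bf iv.}] At $x^+<0$ the classical field has a single component
${\cal A}_-$, concentrated on the sheet $x^-=0$. Since $\partial_+A_-=E$, this
singular part is the same at all $x^+$. It occurs only in $D_-Y$, where it
generates a unitary rotation, while all other terms stay bounded. Thus
nucleus 1 enters only through the junction condition
\begin{equation}
Y^>=U\,Y^<\; ,\qquad U={\rm P}\exp\Big(-\int dx^-{\cal A}_-\Big)\; ,
\label{eq:junc}
\end{equation}
where $>$ and $<$ denote the limits $x^-\to0^\pm$.
\end{itemize}
As a check, let nucleus 2 be thin, with the pure gauge field ${\cal A}_{2i}$
behind it, and set ${\cal A}_{1i}=U^{-1}\partial_iU$. Integrating along
$x^-=0^+$ gives $A_i=U{\cal A}_{2i}U^{-1}$ and
$E=U[{\cal A}_{1i},{\cal A}_{2i}]U^{-1}$. These are the initial conditions of
\cite{KMW}, gauge transformed by $U$.

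\subsection{Response to a rapidly oscillating perturbation}
\label{sec:wkb}
Linearize eq.~(\ref{eq:XY}) around a LO solution, and call $(u,v)$ the
perturbation of $(X,Y)$. Consider
\begin{equation}
\partial_+u={\sf F}_Xu+{\sf F}_Yv+e^{-i\kappa x^-}S\; ,\qquad
\partial_-v={\sf G}_Xu+{\sf G}_Yv+e^{-i\kappa x^-}S'\; ,\qquad v^>=Uv^<\; ,
\end{equation}
where $S$ and $S'$ are smooth and live on one side of the sheet. We may also
prescribe at $x^+=0$ a value of $u$ of the same form as these sources. For large
$|\kappa|$, we construct the solution as in geometrical optics \cite{Lax},
\begin{equation}
(u,v)\simeq e^{-i\kappa x^-}\sum_{n\ge0}\kappa^{-n}(u_n,v_n)
+\sum_{n\ge1}\kappa^{-n}(\bar u_n,\bar v_n)\; ,\qquad v_0=0\; .
\label{eq:wkb}
\end{equation}
We call these two sums the {\sl oscillating} and the {\sl smooth} parts. The
oscillating part lives on the side of the sources, and is given by
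\begin{align}
(\partial_+-{\sf F}_X)\,u_n&={\sf F}_Yv_n+\delta_{n0}S\; ,\nonumber\\
v_{n+1}&=i\big({\sf G}_Xu_n+{\sf G}_Yv_n-\partial_-v_n+\delta_{n0}S'\big)\; .
\label{eq:rec}
\end{align}
By property {\bf ii}, the first line is an ordinary differential equation along
$x^+$. Whenever we use it at $x^+<0$, the perturbation has a fixed nonzero
frequency in $x^+$, and $\partial_+$ is inverted by a division. The oscillating
part violates the junction condition by $\sum_{n\ge1}\kappa^{-n}v_n$, and
$(\bar u_n,\bar v_n)$ is the retarded solution that compensates this mismatch.
Because $v_0=0$, the smooth part starts at order $1/\kappa$.

To control the remainder, truncate the series so that it solves the equations up
to sources of order $\kappa^{-L}$. Start from a time before the collision. Each
point then sees at most one nucleus, the problem is stationary in $x^+$ or in
$x^-$, and eq.~(\ref{eq:wkb}) is the expansion of the stationary solution in
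powers of $1/\kappa$. Property {\bf iii} gives for the error
\begin{equation}
\partial_+|u|^2+\partial_-|v|^2\le\partial_i(\cdots)
+{\rm const}\times\big(|u|^2+|v|^2+\kappa^{-2L}\big)\; ,
\end{equation}
with a constant independent of $\kappa$. The flux $|v|^2$ is continuous across
the sheet because $U$ is unitary. Integrating over the past of the measurement
and using Gr\"onwall's inequality, we find that the error is $O(\kappa^{-L})$ in
the $L^2$ norm. Only the boundedness of the background is used in this step.

Eq.~(\ref{eq:wkb}) has two consequences.
\begin{itemize}
\item[{\bf A.}] {\sl A bounded oscillating perturbation changes an amplitude
$B_q$ by $O(1/\kappa)$.} Indeed the smooth part is of this order, and the
oscillating part is integrated either against $\chi$ or along the line $V$, on
which $x^-$ varies. The second variation of $V$ is $O(1/\kappa)$ for the same
reason.
\item[{\bf B.}] {\sl If the sources and data are $e^{i\p\cdot\x}$ times
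polynomials in $\p$, then so are $u_n$ and $v_n$.} Indeed eq.~(\ref{eq:rec}) is
local in the transverse plane. A product of oscillating parts of such a wave and
of its conjugate, taken at the same point, is therefore a polynomial in $\p$.
We call it a {\sl closed loop}. Its integral over $\p$ vanishes by
eq.~(\ref{eq:dr}).
\end{itemize}

\section{Leading logarithms and factorization}
\label{sec:logs}
We first apply $\Og$ to a gauge invariant polynomial $Q$ in amplitudes $B_q$ and
$B_q^\dagger$ with fixed labels. The sums over matter modes are examined in
section \ref{sec:fast}.

\subsection{Gluon modes before the collision}
Label the modes by $\omega=k^-$ and by a transverse profile $f_i(\x)$, whose
components $f_i^a$ run over an orthonormal basis. Then
\begin{equation}
\Og Q=\int\frac{d\omega}{\omega}\;I(\omega)\; ,\qquad
I(\omega)=\frac1{8\pi}\sum_f\frac{\partial^2Q}{\partial c\,\partial c^*}\; .
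\label{eq:I}
\end{equation}
Since $k^+={\boldsymbol k}^2/2\omega$, the coefficient of $\log\Lambda^+$ is the
limit of $I(\omega)$ when $\omega\to0$.

At $x^+<0$, causality excludes nucleus 2 and the mode is proportional to
$e^{-i\omega x^+}$. The linearized equations give
\begin{equation}
E=\partial_ia_i\; ,\qquad a_-=\frac i\omega\,\partial_ia_i\; ,\qquad
(\partial_-+{\cal A}_-)\,a_i=\frac i{2\omega}\,\partial_\perp^2a_i\; ,
\label{eq:mode}
\end{equation}
and the constraint $\nu=-$ is then satisfied. On the two sides of the sheet,
\begin{equation}
a_i=e^{-i\omega x^+}\,e^{ix^-\partial_\perp^2/2\omega}\,f_i^{\lessgtr}\; ,
\qquad f_i^<=f_i\; ,\qquad f_i^>=Uf_iU^{-1}\; .
\end{equation}
The evolution in $x^-$ is unitary. Hence, at equal $x^\pm$ and even inside the
nucleus,
\begin{equation}
\sum_fa_i^a(\x)\,a_j^{b*}(\y)=\delta_{ij}\,\delta^{ab}\,\delta(\x-\y)\; .
\label{eq:compl}
\end{equation}
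In particular, a mode sum that involves only one side can be evaluated with the
plane waves of that side.

The source of the tadpole $\alpha$ is a sum of commutators of $a$ and $a^*$ at
the same point. Once the covariant derivative along $x^-$ is eliminated with
eq.~(\ref{eq:mode}), only color independent operators act on these two factors.
By eq.~(\ref{eq:compl}), each term is then proportional to
$f^{abc}\delta^{ab}=0$. Thus $\alpha=0$ at $x^+<0$, for each $\omega$.

\subsection{Change of gauge}
The only singularity of the mode at small $\omega$ is in $a_-$. Away from the
sheet, it is a total derivative,
\begin{equation}
a_-=\partial_-\phi\; ,\qquad\phi\equiv\frac2{\partial_\perp^2}\,\partial_ia_i\; .
\end{equation}
We remove it by the gauge transformation $e^\Phi$, with $\Phi=c\phi+c^*\phi^*$,
performed separately on each side. For $x^+>0$ we freeze $\Phi$ at its value on
$x^+=0$, which preserves $A_+=0$ there. This leaves $Q$ unchanged and has two
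effects.

Firstly, the Wilson line in eq.~(\ref{eq:junc}) becomes
\begin{equation}
U'=e^{\Phi^>}\,U\,e^{-\Phi^<}\; ,
\label{eq:Up}
\end{equation}
for the gauge field, for the current of nucleus 2 and for the matter fields
alike.

Secondly, the field at $x^+<0$ becomes
$A_\mu-\partial_\mu\Phi+[\Phi,A_\mu]-\frac12[\Phi,\partial_\mu\Phi]$ to second
order. The $cc^*$ part of the commutators vanishes in the sum over $f$, again by
eq.~(\ref{eq:compl}). There remains the linear wave
\begin{equation}
a'_i=\Big(\delta_{ij}-2\frac{\partial_i\partial_j}{\partial_\perp^2}\Big)a_j\; ,
\qquad E'=-\partial_ia'_i\; ,\qquad a'_-=0\; ,\qquad a'_+=i\omega\phi\; .
\label{eq:ap}
\end{equation}
This wave is bounded when $\omega\to0$, and $a'_+$ is negligible. Its component
of transverse momentum $\p$ oscillates in $x^-$ with the large frequency
$\kappa=\p^2/2\omega$. The matrix in $a'_i$ is a reflection, which only changes
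the basis of polarizations.

\subsection{Propagation through the collision}
\label{sec:conj}
The system (\ref{eq:XY}) can be solved for any junction matrix and any data.
We may therefore vary $U'$ and $a'$ independently, and the second derivative in
eq.~(\ref{eq:I}) splits into three contributions.
\begin{itemize}
\item[{\bf i.}] {\sl Both derivatives act on the wave $a'$.} The first order
responses have the form (\ref{eq:wkb}), so the first variations of the
amplitudes are $O(\omega)$ by {\bf A}. The second order response has no gauge
field data at $x^+=0$. By property {\bf ii}, its source is a product without
derivatives of two first order responses at the same point. Up to $O(\omega)$,
this is the product of their oscillating parts $u_0$. Using the plane waves of
the side where this point lies, we recognize a closed loop, which vanishes by
{\bf B}.
\item[{\bf ii.}] {\sl One derivative acts on $a'$ and the other on $U'$.} This
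is the derivative of the expansion (\ref{eq:wkb}) with respect to the junction
matrix. It has the same form, with no smooth part of order $\kappa^0$, and it
contributes $O(\omega)$ by {\bf A}.
\item[{\bf iii.}] {\sl Both derivatives act on $U'$.} The data are now those of
the LO problem. At $x^+<0$, the factors $e^{\mp i\omega x^+}$ in $\Phi$ shift
the nonzero frequency $q^-$ of a matter mode by $\pm\omega$, an effect of order
$\omega$. At $x^+>0$, $U'$ is independent of $x^+$. In the limit we thus obtain
the LO solution for a nucleus whose Wilson line is $U'$.
\end{itemize}
To evaluate the last contribution, choose the real basis
$f_i(\x)=g\,\delta_{il}\,\tau^a\,\delta(\x-\z)$. The kernel of
$\partial_l/\partial_\perp^2$ is $K_l/2\pi$, so that at $x^+=0$
\begin{equation}
\Phi^<=t\,K_l(\x-\z)\,\tau^a\; ,\qquad
\Phi^>=t\,K_l(\x-\z)\,U_\z\tau^aU_\z^{-1}\; ,\qquad t=\frac g\pi\,(c+c^*)\; .
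\end{equation}
Then eq.~(\ref{eq:Up}) is exactly the argument of $Q$ in eq.~(\ref{eq:H}). The
prefactor is $g^2/8\pi^3=\alpha_s/2\pi^2$, and we conclude that
\begin{equation}
\lim_{\omega\to0}I(\omega)={\cal H}_1\,Q\; .
\label{eq:lim}
\end{equation}
Together with its mirror image, this is the conjecture (\ref{eq:conj}). The
parts of the Hamiltonian that were missing in \cite{GL} arise because the mode
functions cross the sheet with the same matrix $U'$ as the gauge field.

\subsection{Fast matter modes}
\label{sec:fast}
Each term of eq.~(\ref{eq:full}) contains two mode sums. We must still examine
the regions where a matter mode has a large boost factor $\lambda$, i.e.
$q^-\sim1/\lambda$. The measure is $d\lambda/\lambda$, so a logarithm requires a
term of order $\lambda^0$. Let
\begin{equation}
h=\tfrac12\ \mbox{ for quarks}\; ,\qquad h=0\ \mbox{ for scalars}\; ,\qquad
\varepsilon\equiv\lambda^{h-1}\le\lambda^{-1/2}\; .
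\end{equation}
At $x^+<0$, the $Y$ components of the mode obey the last of
eqs.~(\ref{eq:mode}), with $\partial_\perp^2\to\partial_\perp^2-m^2$ and
$\omega\to\pm q^-$. On each side, the mode is thus a superposition of plane
waves with $|\kappa|\sim\lambda$, and completeness holds as in
eq.~(\ref{eq:compl}). With the covariant normalization, each wave has
$X\propto|\kappa|^h$ and $Y=O(\varepsilon)$. By eq.~(\ref{eq:wkb}), the
oscillating part keeps these orders at $x^+>0$, and the smooth part is
$O(\varepsilon)$. Hence
\begin{equation}
B_q=O(\varepsilon)\; .
\label{eq:Bq}
\end{equation}
This holds in any slowly varying background, and therefore also for the
variations of $B_q$ by gauge fields that are not fast. There are four cases.
\begin{itemize}
\item[{\bf i.}] {\sl Only the mode $s$ of $N_\LO$ is fast, in the first two
terms of eq.~(\ref{eq:full}).} The two amplitudes give $O(\varepsilon^2)$.

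\item[{\bf ii.}] {\sl The mode in the loop of $\alpha_{\rm m}$ is fast.} At
$x^+<0$, completeness makes its current proportional to ${\rm tr}\,\tau^a=0$, so
neither the data nor $U$ is changed. At $x^+>0$ only $j_+$ and $j_i$ enter. For
quarks they are of the types $Y^\dagger Y$ and $X^\dagger Y$, and for scalars of
the types $X^\dagger Y$ and $X^\dagger X$. They are at most of order one. The
product of the two oscillating parts is a closed loop (for quarks, the factor
$|\kappa|^{2h}$ cancels the $1/\kappa$ in $Y$). The cross terms oscillate and
give $O(1/\lambda)$ by {\bf A}. The product of the smooth parts is
$O(\varepsilon^2)$.

\item[{\bf iii.}] {\sl One mode $q$ of the pair $(r,s)$ is fast.} The
oscillating part of $j_{rs}$ has $j_+=O(\lambda^{-h})$ and $j_i=O(\lambda^h)$,
and its smooth part is $O(\varepsilon)$. Now $j_+$ is a source of the type $S$,
while $j_i$ is of the type $S'$, which costs a factor $1/\kappa$ in
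eq.~(\ref{eq:wkb}). So $\gamma_{rs}$ has an oscillating part $O(\lambda^{-h})$
and a smooth part $O(\varepsilon)$. Acting on the slow amplitude it gives
$O(\varepsilon)$, which multiplies eq.~(\ref{eq:Bq}). Acting on the fast
amplitude, it multiplies the conjugate of the mode from which it was made. The
product of the two oscillating parts is of order one, but it is a closed loop,
since the other amplitude does not depend on $q$. The other products, and the
variation of $V$, give $O(1/\lambda)$.

\item[{\bf iv.}] {\sl Both $k$ and $s$, or both $r$ and $s$, are fast.} At
$x^+<0$ the configuration is the boost of a fixed one. The gauge perturbation is
made of waves with nonzero frequencies in $x^+$ and $x^-$; for $\gamma_{rs}$
this is because the frequencies of $r$ and $s$ add up in $j_{rs}$. Its large
minus component is removed as before, at the cost of a change of order one in
$U$. By boost covariance, the gauge data are then $O(1)$, and the perturbed
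matter data are $O(\lambda^h)$. The currents at $x^+>0$ are at most $O(1)$, as
in case {\bf ii}.

Every source for the matter field is therefore of order $\lambda^h$ at most.
Its frequency $\kappa$ is a sum of the plus momenta of the waves that meet on
one side, and it contributes
\begin{equation}
O\big(\lambda^h/(1+|\kappa|T)\big)
\label{eq:res}
\end{equation}
to an amplitude. This is $O(\varepsilon)$ except near a zero of $\kappa$. A
typical frequency is $\kappa=\p^2/2\omega-({\boldsymbol l}^2+m^2)/2s^-$, where
$\p$ and ${\boldsymbol l}$ are the transverse momenta of the gluon and of the
mode $s$ on that side. All these frequencies are strictly monotonic in $s^-$ and
vary on the scale $\lambda$. The integral of eq.~(\ref{eq:res}) over the
relative rapidity is thus $O(\varepsilon\log\lambda)$. This settles all the
terms that contain an unperturbed amplitude, which is $O(\varepsilon)$. In
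$|\delta_{a_k^*}B_s|^2$ the frequencies add up and have no zero.

The last term is $|\delta_{a_k}B_s|^2$, where both factors can resonate. If
they do so on opposite sides, with transverse momentum exchanged with the sheet,
their frequencies are independent integration variables and the result is
$O(\varepsilon^2\log^2\lambda)$. Otherwise, by completeness, the same two plane
waves appear in both factors. Their product is a single plane wave, with momenta
$\kappa$ and $\p-{\boldsymbol l}$ and a negligible minus momentum. Use these as
integration variables. For quarks, the factor $l^+$ from the spinors cancels the
one in the measure $dl^+/l^+$; for scalars, the measure leaves $O(1/\lambda)$.
The momentum $\p$ then appears only polynomially, through the vertices, and its
integral vanishes by eq.~(\ref{eq:dr}).
\end{itemize}
Regions with strongly ordered rapidities, or with modes that are fast in
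opposite directions, follow by applying these expansions in succession. Every
region with a fast matter mode is therefore scaleless, or suppressed at least by
$\lambda^{-1}\log^2\lambda$. None of them gives a logarithm of the cutoff.

\subsection{Factorized form of the spectrum}
Combining this with eqs.~(\ref{eq:full}) and (\ref{eq:lim}), we obtain our main
result,
\begin{equation}
N_\NLO=\Big[\log(\Lambda^+)\,{\cal H}_1+\log(\Lambda^-)\,{\cal H}_2\Big]N_\LO
+\mbox{terms without logs}\; ,
\label{eq:main}
\end{equation}
where the left hand side is the complete NLO correction. The JIMWLK Hamiltonian
is Hermitian \cite{GLV1}. The average of $N_\LO+N_\NLO$ over the sources is
therefore free of these logarithms at this order, provided that their
distributions obey
$\Lambda^\pm\partial W_{1,2}/\partial\Lambda^\pm=-{\cal H}_{1,2}W_{1,2}$. The
renormalization group argument of \cite{GLV1}, in which the cutoffs are lowered
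step by step to the momenta of the measured particle, then gives
\begin{equation}
N\big|_{\rm Leading\ Log}
=\int\big[DU_1\,DU_2\big]\;W_1[U_1]\,W_2[U_2]\;N_\LO[U_1,U_2]\; ,
\label{eq:LL}
\end{equation}
with the same distributions as for gluon production.

The result extends to inclusive spectra of several particles at fixed rapidity
separations. For a gauge invariant polynomial $\hat O$ in operators of the type
(\ref{eq:B}), the only change in eqs.~(\ref{eq:M}) and (\ref{eq:full}) is that
$B_s^\dagger B_r$ becomes $\big<0\big|\hat O\,b_r^\dagger d_s^\dagger\big|0\big>$.
By Wick's theorem, all the factors are polynomials in the amplitudes, and section
\ref{sec:conj} applies as it stands. In the new terms, the gluon connects two
different Wick contractions. Each matter mode then appears in an unperturbed
amplitude, so that eqs.~(\ref{eq:Bq}) and (\ref{eq:res}) suppress the regions
where it is fast.

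\section{Summary and outlook}
\label{sec:sum}
We have obtained the complete NLO correction to the inclusive spectrum of quarks
or colored scalars in the collision of two dense projectiles. It differs from
the formula of \cite{GL} by the matter tadpole, by the two graphs set aside
there, and by the commutator term (\ref{eq:comm}), which is required for a
single nucleus to produce nothing. The full result is again a second order
operator on a Cauchy surface, with one additional oscillator per pair.

We have also shown that its rapidity logarithms are those of the JIMWLK
equation. This justifies the use of JIMWLK evolved sources in computations of
quark production such as \cite{GKL,GT}. The derivation is a perturbative one,
under the rules of section \ref{sec:rules}. In particular, the logarithms are
extracted at an arbitrary but fixed measurement time.

The system (\ref{eq:sys}) and the junction condition (\ref{eq:junc}) hold at the
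nonlinear level, which makes them a natural starting point for next-to-leading
logarithms. This would require a study of the Schwinger-Keldysh vertices that
are cubic in $\tilde A$, which we have not carried out. Exclusive observables
remain outside the method, since it relies throughout on retarded boundary
conditions.

\appendix
\section{Gluon conversion on a single nucleus}
\label{app}
We check here that eq.~(\ref{eq:spur}) is not zero for scalars. Let the mode
$\theta_s$ be equal to $e^{is^-x^+}\varphi(\x)$ at $x^-=0^-$, and take the gluon
mode (\ref{eq:mode}) with $\nu\equiv s^-/\omega<1$. Away from the sheet, the
first order perturbation obeys
\begin{equation}
(\square+m^2)\,\delta\theta=-2\,(a_-\partial_+-a_i\partial_i)\,\theta_s\; .
\end{equation}
For $f_i\propto e^{i\p\cdot\x}$ and $\varphi\propto e^{-i{\boldsymbol l}\cdot\x}$,
a particular solution is
\begin{equation}
\delta\theta=\frac{2i\nu R_i}{{\boldsymbol R}^2+m^2}\;a_i\,\theta_s\; ,\qquad
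{\boldsymbol R}=\nu\p-{\boldsymbol l}\; .
\end{equation}
This is the whole solution at $x^-<0$. At $x^->0$, the particular solution is
built from $UfU^{-1}$ and $U\varphi$, and a free wave must be added in order to
satisfy eq.~(\ref{eq:junc}). The profile of this wave at $x^-=0^+$ is
\begin{equation}
\frac\nu\pi\int d^2{\boldsymbol b}\;
\frac{\partial{\rm K}_0(m|{\boldsymbol b}|)}{\partial b_i}\;
\Big[U_\x\,f_i(\w)-U_\w\,f_i(\w)\,U_\w^{-1}U_\y\Big]\,\varphi(\y)\; ,
\end{equation}
where $\y=\x-{\boldsymbol b}$, $\w=\x-\nu{\boldsymbol b}$, and ${\rm K}_0$ is
the modified Bessel function (its gradient has a finite limit at $m=0$). The
wave has the positive frequency $\omega-s^-$, so its Fourier transform gives
$\delta_{a_k}B_s$. To first order in ${\boldsymbol b}$, the bracket is
$U\,b_j\,[\nu{\cal A}_{1j}f_i+(1-\nu)f_i{\cal A}_{1j}]$, with
${\cal A}_{1j}=U^{-1}\partial_jU$. Multiplying by $U^{-1}$ and taking the trace
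gives $b_j\,{\rm tr}\,({\cal A}_{1j}f_i)$. The amplitude therefore vanishes for
all $f$ and $\varphi$ only if $U$ is constant.

\end{document}
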